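# The Exact Complexity of Stateful Partial-Order Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Stateful partial-order reduction replaces the state space of a concurrent system by a smaller transition system that keeps a run from every Mazurkiewicz trace. It is known that, unless P = NP, no efficient algorithm gets polynomially close to the smallest such system.

We determine the complexity of this task: approximating the minimal size within any fixed polynomial is $\Sigma_3^p$-complete. Hence an efficient near-optimal algorithm with an oracle $O$ exists if and only if $\Sigma_3^p\subseteq \mathrm P^O$. In particular, a SAT solver does not suffice unless the polynomial hierarchy collapses. We also show that the problem remains $\Pi_2^p$-hard when the gap is exponential. Finally, we show that the conjectured stateless analogue of the lower bound is false. Even with arbitrary blocking, traces can be enumerated with polynomial delay in polynomial space.

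## 1 Introduction

Runs of a concurrent system that differ only in the order of independent actions need not all be examined. Partial-order methods exploit this in two ways. Stateless methods list one run per equivalence class. Stateful methods store representatives in a *reduced transition system*, which can be exponentially smaller than the list.

Herbreteau, Larroze-Jardiné, Point and Walukiewicz [1] asked how close an algorithm can get to the smallest reduced system. They call an algorithm *excellent* if its output is polynomial in the optimum and its running time is polynomial in the input and the optimum. Their main theorem says that no such algorithm exists if P ≠ NP. They then develop heuristics around an NP-complete test, called IFS.

This leaves open whether NP is the real obstacle. If it were, a SAT solver or a perfect IFS oracle would give near-optimal reductions. We show that the obstacle lies two levels higher.

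We make three contributions:

- **The exact complexity.** Approximating the minimal size within any polynomial is $\Sigma_3^p$-complete (Theorem 1). This characterizes the oracles with which an excellent algorithm exists (Corollary 2).
- **An exponential gap.** It is $\Pi_2^p$-hard to distinguish minimal size at most $k$ from minimal size at least $2^{k^\delta}$ (Theorem 3).
- **No stateless lower bound.** In the same model, one run per class can be listed with polynomial delay and polynomial space (Theorem 14). This answers negatively a conjecture from the conclusions of [1].

## 2 Overview of the paper

Sections 4 and 5 recall the model, state the lower bounds and prove the matching upper bound. The hardness proof has to realize a sentence $\exists x\,\forall y\,\exists z\,\theta$ inside a reduction problem. Each quantifier has its own mechanism.

The inner $\exists z$ is the choice of a linearization. A trace records how often a counter was incremented, but not when. A reduced system may therefore split the increments between the two halves of a run. Two runs can share a state at the midpoint only if the first half of each fits the second half of the other. Finding suitable splits amounts to finding $z$.

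The quantifier $\forall y$ is completeness: every trace needs a representative.

The outer $\exists x$ comes from determinism. Our systems begin with a phase that has only $m$ linearizations, and then write a data word sequentially. A small reduced system has at most $m$ branches at this point, and each branch remembers few data bits. The choice of these bits encodes $x$.

Section 6 packages the mechanisms into a translation from constraints on integer vectors to concurrent systems. Section 7 uses it for the exponential gap, and Section 8 for the main theorem. Section 9, on stateless exploration, depends only on Section 4.

## 3 Related work

The closest results are the lower bound of [1] and its later version [2], which holds for acyclic programs with only await instructions. Both are at the first level of the polynomial hierarchy. Nguyen et al. [3] prove NP-hardness of a subproblem of optimal unfolding-based exploration. More recent hardness results concern counting equivalence classes [4] and checking soundness of given reductions [5]. We know of no earlier lower bound above the first level for minimizing reduced systems.

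Several ingredients come from elsewhere. Using codes and short lists of refuted candidates to create a gap in the hierarchy is an idea of Umans [6]. The use of sums of sets to express a second quantifier goes back to the integer expressions of Stockmeyer and Meyer [7]. Our cut-and-paste arguments are standard in communication complexity, and the design of the demands in Section 8 was suggested by the clique versus independent set problem [8].

Optimal stateless exploration originates in [9] and was achieved in polynomial space in [10]; blocking is studied in [11]. Our algorithm applies known techniques for listing maximal independent sets [12, 13] and reverse search [14] to the event structure [15] of the system.

## 4 Client/Server systems

We use the model of [1]. A *transition system* is finite and has an initial state. It is *action deterministic*: no state has two outgoing transitions with the same label. A *full run* is a path from the initial state to a state with no outgoing transition.

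A *client/server system* $\mathcal P$ is a finite family of transition systems, called processes. Each is a client or a server, and clients are acyclic. Every action belongs to the alphabets of exactly one client and one server, which execute it jointly. Runs of $\mathcal P$ are the runs of this synchronized product. We write $|\mathcal P|$ for the length of the description of $\mathcal P$; it bounds the length of all runs.

Two actions are *dependent* if they share a process. We write $u\sim v$ if $v$ is obtained from $u$ by swapping adjacent independent actions. Let $u|_p$ be the projection of $u$ on the alphabet of process $p$. We use two standard facts [16]:

- A word $u$ is a run from the initial state iff every $u|_p$ is a path from the initial state of $p$.
- We have $u\sim v$ iff $u|_p=v|_p$ for all $p$.

Logarithms are binary, and $[n]=\{1,\dots,n\}$.

## 5 Partial-order reduction

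A transition system $T$ is a *reduced system* for $\mathcal P$ if it is

- *sound*: its full runs are full runs of $\mathcal P$; and
- *complete*: each full run of $\mathcal P$ is equivalent to a full run of $T$.

Let $\mathit{minTS}(\mathcal P)$ be the least number of states of a reduced system. An algorithm is *excellent* if it outputs a reduced system with polynomially many states in $\mathit{minTS}(\mathcal P)$, in time polynomial in $|\mathcal P|+\mathit{minTS}(\mathcal P)$.

**Theorem 1.** *Given $\mathcal P$ and $k$ in unary, deciding whether $\mathit{minTS}(\mathcal P)\le k$ is in $\Sigma_3^p$. For every constant $c$, it is $\Sigma_3^p$-hard to distinguish $\mathit{minTS}(\mathcal P)\le k$ from $\mathit{minTS}(\mathcal P)>k^c$, even when $k\ge|\mathcal P|$.*

For the upper bound, observe that in a minimal reduced system every state lies on a full run. Such a system is acyclic, because full runs of $\mathcal P$ have bounded length. So we guess an acyclic $T$ with at most $k$ states. Soundness is a universal statement about words of polynomial length, and completeness has the form $\forall u\,\exists v$. Hardness is proved in Section 8.

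**Corollary 2.** *For every oracle $O$, the following are equivalent:*

1. *Some excellent algorithm with oracle $O$ exists.*
2. *$\Sigma_3^p\subseteq \mathrm P^O$.*
3. *Some algorithm with oracle $O$ outputs a reduced system with exactly $\mathit{minTS}(\mathcal P)$ states, in time polynomial in $|\mathcal P|+\mathit{minTS}(\mathcal P)$.*

*Proof.* Assume (1), with a monotone polynomial time bound $f$. Choose $c$ such that $f(2k)<k^c$ for all $k\ge2$. On an instance of the gap problem, run the algorithm for $f(2k)$ steps. It halts if $\mathit{minTS}(\mathcal P)\le k$. If $\mathit{minTS}(\mathcal P)>k^c$, it has no time to write its output. This gives (2).

Assume (2). Try $k=1,2,\dots$ until a reduced system with $k$ states exists, and find its description bit by bit. All queries are in $\Sigma_3^p$. This gives (3), which implies (1). ∎

With no oracle, we get the theorem of [1] and its converse: an excellent algorithm exists iff P = NP. With a SAT oracle, which can answer all IFS tests, one exists iff the hierarchy collapses to $\mathrm P^{\mathrm{NP}}$. Even a $\Sigma_2^p$ oracle is insufficient unless the hierarchy collapses to $\Delta_3^p$.

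For much larger gaps we prove the following.

**Theorem 3.** *There is $\delta>0$ such that it is $\Pi_2^p$-hard to distinguish $\mathit{minTS}(\mathcal P)\le k$ from $\mathit{minTS}(\mathcal P)\ge2^{k^\delta}$, with $k\ge|\mathcal P|$ given in unary.*

## 6 From specifications to systems

**Definition 4.** A *specification* consists of integers $m\ge1$, $M\ge0$, $B\ge1$, a set $X$ of variables with values in $\{0,\dots,B\}$, and a nonempty list of constraints. Some variables are declared *early*, and some others *late*.

Elements of $[M]$ are *addresses*, and pairs $(e,b)\in[M]\times\{0,1\}$ are *literals*. A *data word* $d\in\{0,1\}^M$ is identified with the set of literals $(e,d_e)$.

A *constraint* has a scope of one to six variables. It declares each tuple of values on its scope allowed or not, and assigns to the tuple a set of *demanded* literals. Let $r$ be the number of constraints that demand something on some tuple.

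For a set $H$ of literals, $\mathrm{Sol}(H)$ is the set of valuations of $X$ in which every constraint sees an allowed tuple whose demands lie in $H$.

**Definition 5.** A *sumset* is a set $U+V$ with $U,V\subseteq\mathbb N^X$, where $U$ vanishes on late variables and $V$ vanishes on early ones. It is *$k$-simple* if each of $U,V$ is the set of sums along the source-to-sink paths of an acyclic graph with at most $k$ edges, labelled by vectors in $\mathbb N^X$.

**Proposition 6.** *There is an absolute constant $c_0$ with the following property. Take a specification, and an integer $k$ at least as large as $m$, $M$, $B+1$, $|X|$, $(2M+1)^r$ and the number of constraints. In time polynomial in $k$ one can construct a system $\mathcal P$ with $|\mathcal P|\le k^{c_0}$ that satisfies (a) and (b).*

*(a) Suppose there are sets $G_1,\dots,G_m\subseteq[M]$ of size at most $\log k$, and at most $k$ pairs $(H,Z)$, each made of a set of literals and a $k$-simple sumset, such that:*

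- *every set of at most $r$ addresses is included in some $G_i$;*
- *for each pair, the addresses of $H$ are included in some $G_i$;*
- *for every data word $d$, $\mathrm{Sol}(d)$ is the union of the $Z$ over the pairs with $H\subseteq d$.*

*Then $\mathit{minTS}(\mathcal P)\le k^{c_0}$.*

*(b) Let $K=\mathit{minTS}(\mathcal P)$. There are a data word $d$ and sets $H_1,\dots,H_m$, each of at most $\log K$ literals, such that $\mathrm{Sol}(d)$ is covered by at most $mK$ sumsets, each included in some $\mathrm{Sol}(H_i)$.*

### 6.1 The system

We describe each process by a set of words. The process is the minimal transition system for the prefixes of these words, and it has size polynomial in $k$. Products are taken in a fixed order.

There is a *counter* $g$ for each variable and each constraint, and there are two more counters $\alpha,\beta$, the *dice*. Put $Q=k^{c_1}$, where $c_1$ is an absolute constant fixed below.

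**Control.** The main client $A$ has the words
$$\mathit{step}^{m-1}\,\mathit{join}\prod_{e\in[M]}(w_{e,0}+w_{e,1})\prod_{g\text{ not late}}\!\mathit{open}_g\prod_{x\text{ early}}\!\mathit{done}_x\;\;\mathit{mid}\prod_{x\text{ late}}\!\mathit{open}_x\;\Big(\sum_S\mathit{alarm}_S\Big)\prod_{e\in[M]}\mathit{shut}_e ,$$
where $S$ ranges over the servers $S_{\varphi,x}$ and $S_e$ defined below. One server has the word $\mathit{step}^{m-1}\mathit{mid}$. Another has the word $o\cdot\mathit{join}$, and shares $o$ with a client that does nothing else.

Each counter $g$ has a gate server with the words $\mathit{open}_g\,\mathit{inc}_g^*\,\mathit{stop}_g$, followed by $\mathit{done}_g$ if $g$ is an early variable. The dice have clients with the words $\mathit{inc}_\alpha^{Q^2}\mathit{stop}_\alpha$ and $\mathit{inc}_\beta^{Q}\mathit{stop}_\beta$.

**Variables.** Below, $\varphi$ ranges over the constraints whose scope contains $x$. The client $C_x$ has the words
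$$\Big(\mathit{inc}_x\prod_\varphi \mathit{copy}_{\varphi,x}\Big)^{v}\mathit{stop}_x\prod_\varphi \mathit{end}_{\varphi,x}\qquad(0\le v\le B).$$
For each such $\varphi$, the server $S=S_{\varphi,x}$ has the following words, where we omit the index $\varphi,x$:
$$\mathit{copy}^{v}\;\mathit{end}\;\mathit{tick}^{B+v-v'}\;\mathit{halt}\qquad(0\le v,v'\le B).$$
We call $v'$ the *claim* of $S$. After $\mathit{halt}$, the server can do $\mathit{fire}_{\varphi,x,v'}\,\mathit{alarm}_S$. If $v'\ne v$, it can instead do just $\mathit{alarm}_S$. Its partner for $\mathit{tick}$ and $\mathit{halt}$ is a private client with the words $\mathit{tick}^j\mathit{halt}$, for $j\le2B$.

**Constraints.** The client $C_\varphi$ does $\mathit{inc}_\varphi^h\,\mathit{stop}_\varphi$, where $h$ is the code in base $B+1$ of an arbitrary tuple on the scope of $\varphi$. It can then do one of the following actions:

- $\mathit{fire}_{\varphi,x,v'}$, if the tuple is not allowed or its $x$-entry differs from $v'$;
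- $\mathit{deny}_{\varphi,e,b}$, if the tuple demands $(e,b)$.

All $\mathit{fire}$ and $\mathit{deny}$ actions with index $\varphi$ are in the alphabet of $C_\varphi$.

**Data.** The server $S_e$ has the words
$$w_{e,b}\;\big(\varepsilon+\mathit{deny}_{\varphi,e,1-b}\,(\varepsilon+\mathit{alarm}_{S_e})\big)\;\mathit{shut}_e\qquad(\text{all } b,\varphi).$$

### 6.2 Its full runs

Call $\mathit{fire}$, $\mathit{deny}$, $\mathit{alarm}$ and $\mathit{shut}$ *exceptional*, and the other actions *ordinary*. In every process the ordinary actions come first.

They cannot deadlock. The client $A$ opens every early counter before waiting for it, and an open gate accepts all increments. After $\mathit{end}$, a server $S_{\varphi,x}$ and its private client agree on $\mathit{tick}$ or $\mathit{halt}$ until they halt. So in a full run every process completes its ordinary part.

The projections of the ordinary actions are determined by the data word $d$ that is written, the tuples, the claims, and the *valuation* $\nu$. Here $\nu(x)$ is the number of occurrences of $\mathit{inc}_x$.

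No counter moves before it is opened. Hence every full run starts with $\iota_i w_d$ for some $i\in[m]$, where
$$\iota_i=\mathit{step}^{i-1}\,o\,\mathit{step}^{m-i}\,\mathit{join},\qquad w_d=\prod_e w_{e,d_e}.$$
Increments of early variables precede $\mathit{mid}$, and increments of late variables follow it.

A full run is *quiet* if it contains no alarm.

**Lemma 7.** *A quiet full run has $\nu\in\mathrm{Sol}(d)$. For each $d$ and each $\nu\in\mathrm{Sol}(d)$ there is exactly one class of quiet full runs. In it, all claims and tuples agree with $\nu$, and no exceptional action occurs.*

*Proof.* At the end of a quiet run, $A$ is ready for any alarm, so no server offers one. Thus no $\mathit{fire}$ or $\mathit{deny}$ has occurred, and every claim agrees with $\nu$. Since no $\mathit{fire}$ is enabled, every tuple is allowed and agrees with the claims. Since no $\mathit{deny}$ is enabled, all demands lie in $d$. Conversely, these choices lead to a state in which nothing is enabled. ∎

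### 6.3 Proof of Proposition 6(a)

We build a reduced system. It starts with the tree of the words $\iota_i$. In branch $i$ it produces all words $w_d$, remembering only its position and the restriction of $d$ to $G_i$. It then performs the first block of $\mathit{open}$ actions.

From each of the at most $mk$ resulting states, we first produce the rest of the run nondeterministically, ignoring the dice. We use an acyclic graph whose edges carry words. It is the union, with common source and sink, of graphs of two kinds.

*Quiet runs.* Take a pair $(H,U+V)$ such that the remembered bits show $H\subseteq d$. Concatenate the graphs of $U$ and $V$, discarding useless edges. Replace each vector $\eta$ by a word that performs $\eta(x)$ rounds of each $C_x$, and $\mathit{inc}_\varphi$ as many times as the code of $\eta$ on the scope of $\varphi$. The code is linear, so along a path these counts add up to the code of the total valuation.

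Between the two graphs, finish the early clients $C_x$ and let $A$ proceed until it has opened the late variables. At the end, finish the remaining $C_x$, stop all $C_\varphi$, and perform $\mathit{tick}^B\mathit{halt}$ on each $S_{\varphi,x}$. By Lemma 7, the paths represent exactly the quiet runs with valuation in $U+V$. By hypothesis, every quiet run is obtained in some branch.

*Other runs.* Any other full run contains one alarm and all $\mathit{shut}$ actions. Its *summary* consists of the server $S$ of the alarm, the value of $x$ if $S=S_{\varphi,x}$, and the set $F$ of its $\mathit{deny}$ actions. We have $|F|\le r$, and there are $O(k^3)$ summaries.

Take a summary of some full run, such that the remembered bits contradict the literal of every action in $F$. We add a chain of stages, each consisting of parallel edges.

First comes one stage per variable $x$. The early variables go first, and $A$ opens the late ones after them. An edge chooses a value $v$, respecting the summary. It runs $C_x$ to its end and performs $\mathit{tick}^v$ on each $S_{\varphi,x}$.

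Next comes one stage per constraint $\varphi$. An edge chooses a tuple, a claim $v'_x$ for each $x$ in the scope, and at most one final action of $C_\varphi$. It runs $C_\varphi$ up to $\mathit{stop}_\varphi$, performs $\mathit{tick}^{B-v'_x}\mathit{halt}$ on each $S_{\varphi,x}$, and then performs the final action. The total number of ticks is $B+v-v'_x$, so the claim is $v'_x$ although $v$ has been forgotten. We keep the edge under the following conditions:

- The final action, if any, is offered by $C_\varphi$, and is either some $\mathit{fire}_{\varphi,x,v'_x}$ or an element of $F$.
- If $F$ has an action with index $\varphi$, it is the final action.
- If there is no final action, no $\mathit{fire}$ is enabled between $C_\varphi$ and a server other than $S$.
- If $S=S_{\varphi,x}$, then $S$ fires or its claim differs from the value in the summary.

The last edge carries $\mathit{alarm}_S\prod_e\mathit{shut}_e$.

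These conditions make every path executable. At the end $A$ has finished, the data servers are shut, and no $\mathit{fire}$ is enabled, so the run is full. Conversely, a full run with this summary satisfies the conditions and has the same projections as some path. The chain is present in every branch whose $G_i$ contains the addresses of $F$, and such a branch exists by hypothesis.

*Determinization.* Scopes have at most six variables. So for a large enough absolute constant $c_1$, each union has at most $Q$ edges, carrying words of length at most $Q$. Number its edges, and put $\mathit{inc}_\alpha^{j}\,\mathit{inc}_\beta\,\mathit{inc}_\alpha^{Q-j}$ in front of the word of edge $j$. Edges leaving the same node can now share their initial $\mathit{inc}_\alpha$ actions, and are told apart by the position of $\mathit{inc}_\beta$.

We count the edges taken, and at the sink we perform the remaining actions of the dice. Finally, we delete all states from which this ending is unreachable. The result is action deterministic, sound and complete, and has $k^{O(1)}$ states. ∎

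### 6.4 Proof of Proposition 6(b)

Let $T$ be a reduced system with $K$ states. For a state $q$ reached by some word $\iota_iw_d$, let $H(q)$ be the intersection of all data words $d$ for which some $\iota_iw_d$ reaches $q$.

Exactly $2^{M-|H(q)|}$ data words include $H(q)$. By a union bound, some data word $d$ includes no $H(q)$ of size greater than $\log K$. Fix this $d$. Let $q_i$ be the state reached by $\iota_iw_d$, and put $H_i=H(q_i)$. If there is no such state, put $H_i=\emptyset$. Since $H_i\subseteq d$, we have $|H_i|\le\log K$.

For each $\nu\in\mathrm{Sol}(d)$, choose a full run $\iota_i\,w_d\,u_\nu\,\mathit{mid}\,v_\nu$ of $T$ that represents its quiet class. Group the valuations by $i$ and by the state after $\mathit{mid}$. There are at most $mK$ groups. For a group, let $U$ and $V$ be the sets of increment counts of the words $u_\nu$ and $v_\nu$. Then $U+V$ is a sumset that includes the group.

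Take $\nu,\nu'$ in the group and any word $\iota_{i'}w_{d'}$ reaching $q_i$. Then $\iota_{i'}w_{d'}\,u_\nu\,\mathit{mid}\,v_{\nu'}$ is a full run of $T$ without alarm. By soundness and Lemma 7, its valuation is in $\mathrm{Sol}(d')$. This holds for all such $d'$, so $U+V\subseteq\mathrm{Sol}(H_i)$. ∎

## 7 An exponential gap is $\Pi_2^p$-hard

We first express satisfiability by sums. Let $\psi(y,z)$ be a 3CNF formula. Let $I$ have one coordinate for each occurrence of a literal in $\psi$, and one for each variable of $y$. The vector $\tau(y)\in\{0,1\}^I$ is $1$ on occurrences and equals $y$ on the other coordinates.

A *defect* is a pair $(i,2)$ with $i\in I$, or a pair $(i,0)$ with $i$ an occurrence. A vector $w\in\{0,1,2\}^I$ *has* this defect if $w_i$ takes the indicated value. The vectors without defects are exactly the $\tau(y)$.

We define *modes* $\mu$, each with two sets $U_\mu,V_\mu\subseteq\{0,1\}^I$:

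- *check*: $U_\mu$ consists of the vectors of truth values of the coordinates under assignments to $(y,z)$. The set $V_\mu$ consists of the vectors that vanish on the $y$-coordinates and have a zero in every clause.
- *pin*$(i,j)$, for $j\in\{0,1,2\}$: the only conditions are $u_i=\lceil j/2\rceil$ and $v_i=\lfloor j/2\rfloor$.
- *free*: there are no conditions.

**Lemma 8.** *For check, $\tau(y)\in U_\mu+V_\mu$ iff $\exists z\,\psi(y,z)$. For pin$(i,j)$, the sum is $\{w\in\{0,1,2\}^I:w_i=j\}$. For free, it is $\{0,1,2\}^I$. Each $U_\mu$ and $V_\mu$ is defined by conditions on at most three coordinates at a time, and is the set of path sums of a graph with $O(|I|)$ edges.*

*Proof.* In mode check, $u+v=\tau(y)$ means that the assignment behind $u$ extends $y$, and that the zeros of $v$ among occurrences are the true literals. The other two sums are immediate.

Each set is a product over a partition of $I$ into variables, clauses or singletons, with at most eight choices per class. This gives the graphs. Consistency of the coordinates of one variable can be checked on pairs. ∎

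**Proof of Theorem 3.** We reduce from the $\Pi_2^p$-complete problem $\forall y\,\exists z\,\psi$. We use the mode check and the pin modes of all defects, numbered $1,\dots,\Lambda$. Put $g(\mu)=\mu+2\Lambda\mu^2$ and $\Gamma=g(\Lambda)$. For $\mu\neq\mu'$, the nonzero number $g(\mu)-g(\mu')$ determines both modes: its residue modulo $2\Lambda$ gives $\mu-\mu'$, and then we obtain $\mu+\mu'$.

Consider the following sets of tuples $(a,b,\ell,s)$, where $s\in\mathbb N^I$:
$$U^*=\{0\}\cup\bigcup_\mu\{(1,0,g(\mu))\}\times U_\mu,\qquad V^*=\{0\}\cup\bigcup_\mu\{(0,1,\Gamma-g(\mu))\}\times V_\mu,$$
$$Z^*=(U^*+V^*)\;\cup\;\big(\{(1,1,\Gamma)\}\times\{0,1,2\}^I\big).$$

The set $Z^*$ is definable with scopes of size six. Indeed, $(a,b,\ell)$ determines the condition on $s$. The only case not settled by Lemma 8 is $s\in U_\mu+V_{\mu'}$ with $\mu\ne\mu'$. Then one of the modes is a pin, so the condition splits over single coordinates, clauses, or variables of $\psi$. For a variable, we need a truth value compatible with each of its coordinates. As there are only two truth values, it suffices to check pairs of coordinates.

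The specification has $m=1$, $M=0$, $B=2\Gamma$, and $W$ parts $(a_j,b_j,\ell_j,s_j)$, each constrained to $Z^*$. The $a_j$ are early and the $b_j$ are late. We take $W$ to be a large enough polynomial in $|\psi|$, and apply Proposition 6 with $k=W^2$.

If the sentence is true, then $Z^*=U^*+V^*$ by Lemma 8. So the solutions form one $k$-simple sumset, and $\mathit{minTS}(\mathcal P)\le W^{2c_0}$.

Otherwise, fix $y$ for which no $z$ exists. For $p\in\{0,1\}^W$, let $\nu_p$ be the solution whose part $j$ is $p_j\cdot(1,1,\Gamma,\tau(y))$. Suppose a sumset of solutions contains $\nu_p$ and $\nu_{p'}$, with $p_j=1$ and $p'_j=0$.

Both summands of $\nu_{p'}$ vanish on part $j$. Exchanging summands therefore shows that, on this part, the two summands of $\nu_p$ are themselves in $Z^*$. They must be $(1,0,g(\mu),u)$ and $(0,1,\Gamma-g(\mu'),v)$, with $u\in U_\mu$ and $v\in V_{\mu'}$. Adding them gives $\mu=\mu'$ and $\tau(y)\in U_\mu+V_\mu$, contrary to Lemma 8.

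So $2^W$ sumsets are needed, and $\mathit{minTS}(\mathcal P)\ge2^W$ by Proposition 6(b). The theorem follows with threshold $W^{2c_0}$ and $\delta=1/(2c_0)$. ∎

## 8 Partial-order reduction is $\Sigma_3^p$-hard

Fix an integer $t\ge3$. We reduce from the $\Sigma_3^p$-complete problem of deciding
$$\Phi=\exists x\,\forall y\,\exists z\;\theta(x,y,z),$$
where $\theta$ is a Boolean formula. After padding, $x,y,z$ have $n$ bits each, $\theta$ has size at most $n$, and $n$ is a power of two that is sufficiently large in terms of $t$. Degrees of polynomials in $n$ may depend on $t$.

### 8.1 Keys and challenges

A *key* $\sigma$ is a $t\times t$ matrix with entries in $[n]$. Put $L=n^{t^2-t}$, and let $\mathbb F$ be the field with $n^t$ elements. We identify the keys with the pairs in $[L]\times\mathbb F$.

Choose points $\xi_1,\dots,\xi_L\in\mathbb F$ in which every element occurs equally often. Let $f_x$ be the polynomial whose coefficients are the $n$ bits of $x$, and put
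$$C(x)=\{(i,f_x(\xi_i)):i\in[L]\}.$$
For $x\ne x'$ we have $|C(x)\cap C(x')|\le nL/n^t\le L/n^2$.

Say that $x$ is *heavy* for a set $S$ of keys if $|C(x)\cap S|\ge L/t$. If $|S|\le nL$, then fewer than $h=2tn$ strings are heavy. Otherwise, inclusion–exclusion would give
$$|S|\ge \frac{hL}{t}-\frac{h^2L}{2n^2}=2nL-2t^2L>nL .$$

A *challenge* $\gamma$ is a bit string encoding a set $S$ of keys, with one bit per key, and $h$ pairs $(x^i,y^i)$. It is *flawed* if some string heavy for $S$ is missing from $x^1,\dots,x^h$, or if $\theta(x^i,y^i,z)$ holds for some $i$ and $z$. A key $\sigma$ *answers* $\gamma$ if $\sigma\notin S$ or $\gamma$ is flawed.

**Lemma 9.** *If $\Phi$ is true with witness $x$, then any $t$ challenges are answered by a common key from $C(x)$. If $\Phi$ is false, then for every $S$ with $|S|\le nL$ there is a challenge answered by no key of $S$.*

*Proof.* Let $x$ be a witness. If $x$ is heavy for the set of a challenge, then the challenge is flawed, whether or not it lists $x$. Otherwise fewer than $L/t$ keys of $C(x)$ fail to answer it. So $t$ challenges exclude fewer than $L$ keys.

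If $\Phi$ is false, list all strings heavy for $S$ and complete the list arbitrarily. Pair each $x^i$ with a $y^i$ for which no $z$ exists. This challenge is not flawed. ∎

Being flawed is an NP property. By the Cook–Levin theorem, we can construct a 3CNF formula $\psi(\gamma,\zeta)$ that is satisfiable in $\zeta$ exactly when $\gamma$ is flawed. We use $I$, $\tau$ and the modes of Section 7 for this formula. Let $i_\sigma\in I$ be the coordinate of the bit "$\sigma\in S$".

A *label* is a triple $(\sigma,\rho,\mu)$. Here $\sigma$ is a key, $\rho$ is a $t\times t$ matrix of bits, and $\mu$ is one of the following:

- check;
- the pin mode of a defect;
- pin$(i_\sigma,0)$;
- one of $t$ copies free$(1),\dots,$ free$(t)$ of the free mode.

Labels of the last kind are called *free*. Number the labels $1,\dots,\Lambda$, and write $U_\lambda,V_\lambda$ for the sets of the mode of $\lambda$. Lemma 8 gives the following.

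**Lemma 10.** *Fix $\sigma$ and $\rho$. A vector $w\in\{0,1,2\}^I$ is in $U_\lambda+V_\lambda$ for some non-free label $\lambda=(\sigma,\rho,\mu)$ iff $w$ has a defect, or $w=\tau(\gamma)$ and $\sigma$ answers $\gamma$.*

### 8.2 The specification

Put $m=2L$ and $M=n$. Choose $N$, polynomial in $n$, such that
$$m\Lambda^t,\quad (2n+1)^{t^2},\quad t^2|I|^3,\quad (8\Lambda\log N)^t$$
are all at most $N$. Put $B=2N\Lambda$.

There are $t$ parts. Part $j$ has an early variable $a_j$, a late variable $b_j$, a variable $\ell_j$, and a vector $s_j$ of variables indexed by $I$. The first constraints are:

- **(C1)** We have $a_j,b_j\in[N]$, and $\ell_j=N\Lambda+\lambda(a_j-b_j)$ for some $\lambda\in[\Lambda]$. Every entry of $s_j$ is in $\{0,a_j,b_j,a_j+b_j\}$.

Part $j$ is *open* if $a_j\neq b_j$, and *closed* otherwise. Under (C1), an open part determines its label $\lambda$. It also determines unique $u,v\in\{0,1\}^I$ with $s_j=a_ju+b_jv$. A closed part determines no label. The remaining constraints are:

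- **(C2)** In an open part with label $\lambda$, we have $u\in U_\lambda$ and $v\in V_\lambda$.
- **(C3)** The labels of any two open parts have the same $\sigma$ and $\rho$.
- **(C4)** If an open part has mode free$(i)$, then part $i$ is open and its label is not free.
- **(C5)** If part $i$ is open with label $(\sigma,\rho,\mu)$ and part $j$ is closed, then the literals $(\sigma_{jl},\rho_{jl})$, for $l\in[t]$, are demanded. We call them *row $j$* of $(\sigma,\rho)$.

On tuples violating (C1), these four impose nothing. Using Lemma 8 for (C2), all the conditions split into constraints with at most six variables. Only (C5) makes demands, with one constraint per ordered pair $i\ne j$. So $r=t^2-t$.

The point of (C5) is that a single valuation never demands all $t$ rows, whereas a large sumset of valuations does.

We apply Proposition 6 with $k=N^3$, and obtain $\mathcal P$.

**Lemma 11.** *If $\Phi$ is true, then $\mathit{minTS}(\mathcal P)\le N^{3c_0}$.*

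*Proof.* Let $x$ be a witness. The $2L$ sets $G_i$ are the sets of entries of the $L$ tuples in $[n]^{t^2-t}$ and of the $L$ keys in $C(x)$. They have size at most $t^2\le\log k$, and every set of at most $r$ addresses is included in one of them.

A pair $(H,U+V)$ is determined by the following choices:

- a set $J\subseteq[t]$;
- labels $\lambda_1,\dots,\lambda_t$ with common $\sigma$ and $\rho$, where $\sigma\in C(x)$ if $J=\emptyset$;
- for each $j\in J$, a position in the binary expansion of numbers from $[N]$, and a bit.

Whenever some $\lambda_j$ has mode free$(i)$, we require that $i\in J$ and that $\lambda_i$ is not free. There are at most $(8\Lambda\log N)^t\le k$ choices.

The sets $U$ and $V$ are products over the parts. On part $j$ they consist, respectively, of the tuples
$$(a,\;0,\;\lambda_ja,\;au)\qquad\text{and}\qquad(0,\;b,\;N\Lambda-\lambda_jb,\;bv),$$
with $a,b\in[N]$, $u\in U_{\lambda_j}$ and $v\in V_{\lambda_j}$. For $j\in J$, we require $a$ to have the chosen bit at the chosen position, and $b$ to have the opposite bit. By Lemma 8, each of $U,V$ has a graph with $O(tN|I|)\le k$ edges.

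Let $H$ be the union of the rows $j\notin J$ of $(\sigma,\rho)$. Its addresses are included in some $G_i$: either there are at most $t^2-t$ of them, or $\sigma\in C(x)$.

In every element of $U+V$, the parts in $J$ are open, and each open part $j$ has label $\lambda_j$. So (C1)–(C4) hold, and only rows outside $J$ are demanded. Hence $U+V\subseteq\mathrm{Sol}(H)$.

Conversely, let $\nu\in\mathrm{Sol}(d)$, and let $J$ be its set of open parts. A closed part has $\ell_j=N\Lambda$ and $s_j=a_jw^j$ for some $w^j\in\{0,1,2\}^I$.

Suppose $J\neq\emptyset$. On $J$, take the labels determined by $\nu$, and bits that separate $a_j$ from $b_j$. By (C3) these labels share $\sigma$ and $\rho$, and by (C4) some $i\in J$ has a non-free label. Give each closed part the label $(\sigma,\rho,\text{free}(i))$. Then $\nu\in U+V$, and $H\subseteq d$ by (C5).

Suppose $J=\emptyset$. By Lemma 9, some $\sigma\in C(x)$ answers every challenge $\gamma$ such that $\tau(\gamma)$ is among $w^1,\dots,w^t$. Let $\rho$ give the values of $d$ at the entries of $\sigma$. Lemma 10 provides non-free labels $\lambda_j$ with $w^j\in U_{\lambda_j}+V_{\lambda_j}$. Again $\nu\in U+V$ and $H\subseteq d$.

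So Proposition 6(a) applies. ∎

**Lemma 12.** *If $\Phi$ is false, then $\mathit{minTS}(\mathcal P)\ge N^{t-2}$.*

*Proof.* Suppose $K=\mathit{minTS}(\mathcal P)<N^{t-2}$. Take $d,H_1,\dots,H_m$ from Proposition 6(b). Let $S$ be the set of keys whose entries all occur as addresses in a single $H_i$. Since $\log K=O(\log n)$ and $n$ is large,
$$|S|\le 2L(\log K)^{t^2}\le nL .$$
By Lemma 9, there is a challenge $\gamma$ answered by no key of $S$. Write $\tau=\tau(\gamma)$.

For $p\in[N]^t$, let $\nu_p$ be the valuation with
$$a_j=b_j=p_j,\qquad \ell_j=N\Lambda,\qquad s_j=p_j\tau .$$
All its parts are closed, so $\nu_p\in\mathrm{Sol}(d)$. Some sumset $U+V\subseteq\mathrm{Sol}(H)$, where $H$ is one of the $H_i$, contains at least $N^t/(mK)$ of these valuations. For each of them, fix a decomposition $\nu_p=\nu_p^-+\nu_p^+$ with $\nu_p^-\in U$ and $\nu_p^+\in V$. Then
$$\nu_{p,p'}=\nu_p^-+\nu_{p'}^+\in\mathrm{Sol}(H),$$
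and this valuation has $a_j=p_j$ and $b_j=p'_j$.

*Fixing the labels.* Let $f_j(p)=\nu^-_p(\ell_j)$. In $\nu_{p,p'}$ we have $\ell_j=N\Lambda+f_j(p)-f_j(p')$. Fix one of the tuples, $p^0$. By (C1), for every $p$ there are $\lambda_1,\dots,\lambda_t\in[\Lambda]$ with
$$f_j(p)-f_j(p^0)=\lambda_j(p_j-p^0_j)\qquad(j\in[t]).$$
The same $\lambda_1,\dots,\lambda_t$ work for a family $\mathcal F$ of tuples with
$$|\mathcal F|\ge\frac{N^t}{mK\Lambda^t}\ge\frac{N^{t-1}}K>N .$$
Subtracting two of these equations shows that, for $p,p'\in\mathcal F$, any open part $j$ of $\nu_{p,p'}$ has label $\lambda_j$.

*The key is in $S$.* Let $J$ be the set of coordinates on which $\mathcal F$ is not constant. For $i,i'\in J$, some two members of $\mathcal F$ differ at both. To see this, take $p,p'$ that differ at $i$. If they agree at $i'$, take $p''$ that differs from them at $i'$; it differs from one of them at $i$.

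So by (C3), the labels $\lambda_i$ with $i\in J$ share one pair $(\sigma,\rho)$. Since $|\mathcal F|>N$, for every $j\in[t]$ two distinct members $p,p'$ agree at $j$. Then $\nu_{p,p'}$ has part $j$ closed and another part open, so it demands row $j$. Thus $H$ includes all rows of $(\sigma,\rho)$, and $\sigma\in S$.

*The key answers $\gamma$.* Take distinct $p,p'\in\mathcal F$. By (C4), $\nu_{p,p'}$ has an open part $j$ whose label $\lambda=\lambda_j$ is not free. Put $a=p_j$ and $a'=p'_j$.

By (C2), the vectors $s_j$ in $\nu_{p,p'}$ and $\nu_{p',p}$ are $au+a'v$ and $a'u'+av'$, with $u,u'\in U_\lambda$ and $v,v'\in V_\lambda$. Since $\nu_{p,p'}+\nu_{p',p}=\nu_p+\nu_{p'}$, we get
$$a\,(u+v'-\tau)+a'\,(u'+v-\tau)=0 .$$
At a coordinate where $\tau$ is $0$, both brackets are nonnegative. At a coordinate where $\tau$ is $1$, both lie in $\{-1,0,1\}$. As $a$ and $a'$ are distinct and positive, both brackets vanish in either case.

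So $\tau=u+v'\in U_\lambda+V_\lambda$. By Lemma 10, $\sigma$ answers $\gamma$. This contradicts the choice of $\gamma$. ∎

**Proof of Theorem 1.** The upper bound was shown in Section 5. Given $c$, choose $t\geq 3$ with $t-2>3c_0c$. This is possible because $c_0$ does not depend on $t$. The system $\mathcal P$ and the threshold $N^{3c_0}\ge|\mathcal P|$ are computable from $\Phi$ in polynomial time. Lemmas 11 and 12 give the required gap. ∎

## 9 Stateless exploration with blocking

It is conjectured in [1] that a similar lower bound may hold for stateless algorithms, working in polynomial space, when blocking is allowed. Such a bound would exclude listing one full run per class in time polynomial in $|\mathcal P|$ and the number of classes. We give an algorithm that does this.

In this section runs start in the initial state and are taken up to $\sim$. Write $u\sqsubseteq v$ if each $u|_p$ is a prefix of $v|_p$. Two runs are *compatible* if their projections on each process are comparable in the prefix order.

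**Lemma 13.** *Compatible runs $u,v$ have a join: a run of the form $uw$ whose projection on each process is the longer of $u|_p$ and $v|_p$.*

*Proof.* We construct such a word by induction on $|u|$, for arbitrary words with comparable projections. If $u$ is empty, take $v$. Otherwise let $u=au'$.

If $v$ contains an action dependent on $a$, the first such action equals $a$, as we see by projecting on a shared process. Then $v\sim av'$, and we prepend $a$ to the join of $u'$ and $v'$. If there is no such action, we prepend $a$ to the join of $u'$ and $v$.

For runs $u,v$, the result is a run because its projections are local paths. ∎

The *past* of a position in a run consists of that position and all earlier ones that lead to it by an increasing chain of dependent actions. It is itself a run, and we call it an *event*. Let $E(u)$ be the set of the $|u|$ events of $u$. The run $u$ is the join of $E(u)$, and by Lemma 13, $E(u)$ contains every event $e\sqsubseteq u$.

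It follows that classes of full runs correspond bijectively to maximal sets of pairwise compatible events. Indeed, such a set equals $E(u)$ for its join $u$, and $u$ cannot be extended. Conversely, if $u$ is full and an event $e$ is compatible with all of $E(u)$, then the join of $u$ and $e$ is $u$, so $e\in E(u)$.

**Theorem 14.** *Given a client/server system $\mathcal P$, one can list exactly one full run from each class, with delay and space polynomial in $|\mathcal P|$.*

*Proof.* Order events by length, breaking ties lexicographically on their projections. For a set $X$ of pairwise compatible events, obtain $\mathrm{gr}(X)$ by repeatedly adding the least new event compatible with the current set. Compare maximal sets lexicographically: the smaller one contains the least element of their symmetric difference. Then $\mathrm{gr}(X)$ is the least maximal set that includes $X$.

We can compute $\mathrm{gr}(X)$ in polynomial time. Let $e$ be the next event to add, and $u$ the join of the current set. The other events of $E(e)$ are smaller than $e$ and compatible with the set, so they already belong to it. Hence $e$ is in $E(u)$, or in $E(ua)$ for an enabled action $a$.

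We organize the maximal sets into a tree with root $\mathrm{gr}(\emptyset)$. For any other maximal set $Y$, its *pivot* is the least $e\in Y$ with $\mathrm{gr}(Y_{\le e})=Y$. Its *parent* is $X=\mathrm{gr}(Y_{<e})$. We have $X\ne Y$ by the choice of $e$, so $X$ is lexicographically smaller than $Y$. Thus following parents leads to the root.

We claim that
$$Y_{<e}=\{f\in X: f<e\text{ and }f\text{ is compatible with }e\}.$$
The inclusion from left to right is clear. An element $f\notin Y$ of the right side would be compatible with $Y_{\le e}$. Then $\mathrm{gr}(Y_{\le e})=Y$ would contain a new event below $e$, which is impossible. So $X$ and $e$ determine $Y$.

Moreover, $E(e)\setminus\{e\}\subseteq X$. Since the last action of $e$ involves two processes, $e$ is the join of at most two events of $X$, followed by one action. This leaves polynomially many candidates for $e$. We list the children of $X$ by trying the candidates in order, computing $Y$ for each, and checking its pivot and its parent.

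Now traverse the tree depth first. No stack is needed: to backtrack, recompute the parent and resume after the pivot. Output the join of a set on entering it at even depth, and on leaving it at odd depth. Only a bounded number of tree edges is crossed between consecutive outputs, so the delay is polynomial. ∎

This is consistent with the NP-hardness of the tests in [1, 3]. The algorithm moves directly from one full run to another, and never asks whether a prefix has a continuation avoiding given first actions.

## 10 Conclusions

For the notion of near-optimality introduced in [1], the complexity of stateful partial-order reduction is exactly $\Sigma_3^p$. Polynomial approximation is as hard as exact minimization. In the same model, optimal stateless exploration takes polynomial time per trace.

We have not determined the exact level for exponential gaps. It lies between the $\Pi_2^p$-hardness of Theorem 3 and the $\Sigma_3^p$ upper bound.

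Our lower bounds use the definition of [1], in which a reduced system is any sound and complete transition system. If it must be a subgraph of the state space, the problem is in $\Sigma_2^p$. A global state then determines how far each acyclic client has advanced along a given run, so completeness becomes a coNP property. The exact complexity of this variant remains open, as does the extension of Theorem 1 to the await programs of [2].

## References

1. F. Herbreteau, S. Larroze-Jardiné, G. Point, I. Walukiewicz. Revisiting stateful partial-order reduction. arXiv:2411.16921, 2024.
2. F. Herbreteau, S. Larroze-Jardiné, I. Walukiewicz. Partial-order reduction is hard. CONCUR 2025, LIPIcs 348, article 22.
3. H. T. T. Nguyen, C. Rodríguez, M. Sousa, C. Coti, L. Petrucci. Quasi-optimal partial order reduction. CAV 2018.
4. M. Zhang, R. Majumdar, U. Mathur, C.-H. L. Ong. Quantifying the advantage of coarser DPOR. arXiv:2611.18069, 2026.
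5. C. Enea, A. Farzan, D. Klumpp. On the complexity of checking soundness of natural reductions. arXiv:2605.13780, 2026.
6. C. Umans. Hardness of approximating $\Sigma_2^p$ minimization problems. FOCS 1999.
7. L. Stockmeyer, A. Meyer. Word problems requiring exponential time. STOC 1973.
8. M. Yannakakis. Expressing combinatorial optimization problems by linear programs. JCSS 43, 1991.
9. P. Abdulla, S. Aronis, B. Jonsson, K. Sagonas. Optimal dynamic partial order reduction. POPL 2014.
10. M. Kokologiannakis, I. Marmanis, V. Gladstein, V. Vafeiadis. Truly stateless, optimal dynamic partial order reduction. POPL 2022.
11. M. Kokologiannakis, I. Marmanis, V. Vafeiadis. Unblocking dynamic partial order reduction. CAV 2023.
12. S. Tsukiyama, M. Ide, H. Ariyoshi, I. Shirakawa. A new algorithm for generating all the maximal independent sets. SIAM J. Comput. 6, 1977.
13. K. Makino, T. Uno. New algorithms for enumerating all maximal cliques. SWAT 2004.
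14. D. Avis, K. Fukuda. Reverse search for enumeration. Discrete Appl. Math. 65, 1996.
15. M. Nielsen, G. Plotkin, G. Winskel. Petri nets, event structures and domains, part I. TCS 13, 1981.
16. V. Diekert, G. Rozenberg (eds.). The Book of Traces. World Scientific, 1995.
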